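# The largest crossing and nesting of a random set partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the joint limit law of the largest crossing and the largest nesting of a random set partition. The two are asymptotically independent and have Gumbel fluctuations, whereas for matchings the fluctuations are Tracy–Widom. Prescribing the number of blocks gives a one-parameter family of laws connecting the two cases. The laws for partitions and for matchings survive the weighting of nonnested edges that comes from the associated Hermite polynomials. We also compute the exponential growth rate of the number of $k$-noncrossing partitions when $k$ grows with $n$.

---

The *largest crossing* and *largest nesting* of a matching or set partition were studied by Chen, Deng, Du, Stanley and Yan [9], who encoded them by tableaux and proved that their joint distribution is symmetric. Drake [13] placed the associated Hermite moments on the same tableaux, and pointed to this theory and to set partitions as a next direction.

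For matchings the typical behavior is known. Each statistic has GOE Tracy–Widom fluctuations, by [9] and work of Baik and Rains [3], and Baik and Jenkins [2] proved that the two are asymptotically independent. For set partitions, Bousquet-Mélou and Xin [8] enumerated those with no $3$-crossing, and the limit theorems in [10, 15] concern the number of crossing pairs. We know of no earlier limit law for the largest crossing or nesting of a set partition.

Section 1 states the limit laws. In Section 2 we embed a partition in a planar Poisson process, and in Section 3 we compute how often a large crossing appears there. Section 4 proves the limit laws, and Section 5 counts partitions whose crossings are much smaller than usual.

We use the Robinson–Schensted correspondence and standard concentration inequalities freely. Other outside results are stated where they are needed. We write $[n]=\{1,\dots,n\}$, and $f^\lambda$ for the number of standard Young tableaux of shape $\lambda$.

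## 1. Definitions and limit laws

Draw a partition $\pi$ of $[n]$ by joining consecutive elements of each block with an edge. Edges $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k$ form a *$k$-crossing* if $i_k<j_1<\dots<j_k$, and a *$k$-nesting* if $i_k<j_k<\dots<j_1$. Let $\operatorname{cr}(\pi)$ and $\operatorname{ne}(\pi)$ be the largest sizes of a crossing and a nesting.

Give each block weight $a$, and give weight $c$ to each edge that is not nested by another edge. For $c=1$ the total weight of the partitions of $[n]$ is a Charlier moment. For $a=1$ the total weight of the complete matchings is Drake's associated Hermite moment. A *Gumbel* variable has distribution function $\exp(-e^{-z})$.

**Theorem 1.1.** *Fix $a,c>0$ and choose a partition $\pi$ of $[n]$ with probability proportional to its weight. Define $K$ by $K\log(K/a)=n$, and put*
$$
w=\log K,\qquad \sigma_n=K^{1/6}w^{-1/3},\qquad
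\alpha_n=2\sqrt K+\sigma_n\Big(\frac w4+\frac23\log w-\log 6\pi\Big).
$$
*Then $(\operatorname{cr}(\pi)-\alpha_n)/\sigma_n$ and $(\operatorname{ne}(\pi)-\alpha_n)/\sigma_n$ converge jointly in distribution to independent Gumbel variables.*

The case $a=c=1$ is the uniform distribution, and $K\sim n/\log n$.

To see why partitions differ from matchings, fix the number $m<n$ of blocks. Define $r>0$ and $\ell$ by
$$
\frac r{1-e^{-r}}=\frac nm,\qquad \ell=\sqrt{m\tanh(r/4)}. \tag{1.1}
$$
About $\ell^2$ edges pass over the middle of $[n]$. For $\xi,b>0$ put
$$
R(\xi)=\frac{\ell^{1/3}}{4\pi\sqrt\xi}\,e^{-\frac43\xi^{3/2}},\qquad
W(b)=\int_{-\infty}^\infty e^{-b(\cosh s-1)}\,ds .
$$
Let $\mathcal A$ be the stationary Airy$_2$ process [17].

**Theorem 1.2.** *Let $\pi$ be a uniform partition of $[n]$ into $m$ blocks. Suppose that $n-m\to\infty$ and that $m\ge n^\varepsilon$ for some fixed $\varepsilon>0$. Put*
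$$
X=\frac{\operatorname{cr}(\pi)-2\ell}{\ell^{1/3}},\qquad Y=\frac{\operatorname{ne}(\pi)-2\ell}{\ell^{1/3}}.
$$

*(a) If $r\to r_0\in[0,\infty)$, then $X$ and $Y$ converge jointly to independent copies of*
$$
\sup_{t\in\mathbb R}\big(\mathcal A(t)-e^{-r_0/2}t^2\big).
$$

*(b) If $r\to\infty$, let $\xi$ be the unique solution of*
$$
R(\xi)\,W(b)=1,\qquad b=4\sqrt\xi\,\ell^{2/3}e^{-r/2}. \tag{1.2}
$$
*Then $2\sqrt\xi\,(X-\xi)$ and $2\sqrt\xi\,(Y-\xi)$ converge jointly to independent Gumbel variables.*

Johansson [14] showed that $2^{2/3}\sup_t(\mathcal A(t)-t^2)$ has the GOE Tracy–Widom law. So as the blocks grow, the parabola in (a) flattens, and the law passes from Tracy–Widom to Gumbel. The endpoint $r_0=0$ gives the following statement, whose case $c=1$ is the theorem of Baik and Jenkins.

**Corollary 1.3.** *Fix $c>0$ and choose a complete matching of $[2N]$ with probability proportional to its weight. Then $2(2N)^{-1/6}(\operatorname{cr}-\sqrt{2N})$ and $2(2N)^{-1/6}(\operatorname{ne}-\sqrt{2N})$ converge jointly to independent GOE Tracy–Widom variables.*

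## 2. Partitions and Poisson points

Read the vertices of $\pi$ from left to right. At each vertex write $D$ if an edge ends there, and then write $U$ if an edge starts there. The result is a Dyck word, which we call the *word* of $\pi$. A *cut* is a position between letters, and its *height* is the number of edges open there. Every crossing and every nesting consists of edges that are open at a single cut.

Suppose $c=1$. Given the word, each $D$ closes one of the open edges, chosen uniformly and independently. In particular, the edges open at a cut close in a uniformly random order.

### 2.1. Chains under a curve

Take a Poisson process of intensity $1$ in the positive quadrant. We say that the point $(\rho e^s,\rho e^{-s})$ has *radius* $\rho$ and *angle* $s$. Its *rectangle* has this point and the origin as opposite corners.

A *profile* is a continuous, piecewise $C^1$ function $\rho(s)>0$ on a compact interval with $|\rho'|\le\rho$. It describes a curve that moves right and down. Let $\operatorname{cr}(\rho)$ be the largest size of a decreasing chain of Poisson points lying in the rectangle of one point of the curve. Define $\operatorname{ne}(\rho)$ in the same way with increasing chains.

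All our independence statements come from the next lemma.

**Lemma 2.1.** *For every profile and all integers $k,l\ge1$,*
$$
0\le \mathbb P(\operatorname{cr}\le k,\ \operatorname{ne}\le l)-\mathbb P(\operatorname{cr}\le k)\,\mathbb P(\operatorname{ne}\le l)\le\mathbb P(\operatorname{cr}=k).
$$

*Proof.* The difference is unchanged if both events are complemented. The events $\{\operatorname{cr}>k\}$ and $\{\operatorname{ne}>l\}$ are increasing, so they are positively correlated by the Harris inequality [16, Chapter 20].

An increasing chain and a decreasing chain share at most one point. Hence, if both events occur, then $\{\operatorname{cr}>k-1\}$ and $\{\operatorname{ne}>l\}$ are witnessed by disjoint sets of points. The BK inequality for Poisson processes [5] says that two increasing events occur disjointly with probability at most the product of their probabilities. This gives the upper bound. ∎

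### 2.2. The curve of a partition

Assume the hypotheses of Theorem 1.2, and put
$$
N=n-m,\qquad \theta=\ell^2,\qquad M=n/r,\qquad \gamma=\sqrt M e^{-r/2}.
$$
Then $\ell=\sqrt M-\gamma$. We have $\theta\asymp N$ for $r\le1$ and $\theta\asymp m$ for $r\ge1$. Thus $\theta\to\infty$, and $N$ and $r$ are at most a fixed power of $\theta$. Call a probability *negligible* if it is $O(\theta^{-A})$ for every $A$.

For $0\le u\le r$ let
$$
x(u)=\gamma(e^u-1),\qquad y(u)=\gamma(e^{r-u}-1),\qquad
\bar h(u)=x(u)y(u)=M(1-e^{-u})(1-e^{u-r}).
$$
The maximum of $\bar h$ is $\theta$. The *window* $[u_1,u_2]$ is the interval on which $\bar h\ge\theta/3$.

Over the window, the curve $(x(u),y(u))$ has a profile $\rho_0$ on an interval $[-S,S]$ with $S\asymp1+r$. This profile is even and decreases with $|s|$. From $(x+\gamma)(y+\gamma)=M$ we get
$$
\ell-\rho_0(s)=\frac{2\gamma\rho_0(s)}{\ell+\rho_0(s)+2\gamma}\,(\cosh s-1)\asymp \ell e^{-r/2}(\cosh s-1). \tag{2.1}
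$$
The two sides of $\asymp$ are asymptotically equal wherever $\rho_0(s)\sim\ell$.

Suppose the letters of a word are given weakly increasing times in $[0,r]$. A cut *has time $u$* if all earlier letters have time at most $u$ and all later letters have time at least $u$. Call the word *regular* if the times can be chosen so that, for every $u$ and every cut of time $u$,

- the height is within $\theta^{0.55}$ of $\bar h(u)$;
- the number of earlier $D$'s is within $(1+r)\theta^{0.55}$ of $M\int_0^u(1-e^{-v})\,dv$.

**Lemma 2.2.** *The word of a uniform partition of $[n]$ into $m$ blocks is regular, except with negligible probability.*

*Proof.* Take $m$ independent Poisson processes of rate $1$ on $[0,r]$, each conditioned to be nonempty, and regard them as blocks. Conditionally on having $n$ points in all, their order gives a uniform partition of $[n]$ into $m$ blocks.

The number $Z$ of edges is a sum of $m$ independent variables with the log-concave law proportional to $r^j/(j+1)!$. So the law $p$ of $Z$ is log-concave, and $\mathbb EZ=N$ by (1.1). Jensen's inequality gives $\log p(N)\ge\mathbb E\log p(Z)$. The geometric law has the largest entropy among laws on the nonnegative integers with a given mean, so
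$$
p(N)\ge \frac1{e(N+1)}.
$$
It therefore suffices to work without the conditioning. We use the positions of the points as times.

The number of blocks with points on both sides of $u$ is binomial with mean $\bar h(u)\le\theta$. Right ends of edges have intensity $M(1-e^{-v})\,dv$, so an interval of length at most $1$ contains $O(\theta)$ of them on average. Once a block has one right end in such an interval, the number of its later ones there is dominated by a Poisson variable of mean $1$. Bernstein's inequality thus applies to these counts, and by symmetry to counts of left ends. A deviation of $\theta^{0.54}$ has negligible probability.

Apply this on a grid of $\theta^{O(1)}$ points whose cells have length at most $1$ and contain on average at most one end of each kind. For the second condition, split $[0,u]$ into at most $1+r$ intervals of length at most $1$. ∎

Put $\eta=\ell^{-4/5}$ and $\delta=(1+r)\eta$, and define two profiles on either side of $\rho_0$:
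$$
\begin{aligned}
\rho_+(s)&=(1+\eta)\,\rho_0\big((|s|-\delta)_+\big), & |s|&\le S+\delta,\\
\rho_-(s)&=(1-\eta)\,\rho_0(|s|+\delta), & |s|&\le S-\delta.
\end{aligned}
$$

**Proposition 2.3.** *Let $\pi$ be uniform among the partitions with a given regular word. It can be coupled with the Poisson process so that, with probability tending to $1$ uniformly in the word,*
$$
\operatorname{cr}(\rho_-)\le\operatorname{cr}(\pi)\le\max\{\operatorname{cr}(\rho_+),\,1.9\ell\},
$$
*and the same inequalities hold for $\operatorname{ne}$.*

*Proof.* A cut outside the window has height $h\le0.34\,\theta$. A uniform permutation of size $h$ has an increasing subsequence of length $j$ with probability at most $\binom hj/j!\le(e^2h/j^2)^j$. For $j\ge1.9\ell$ this is exponentially small in $\ell$, and the same holds for decreasing subsequences. There are only $O(N)$ cuts, so we may ignore those outside the window.

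Choose a cut of time $u_1$, and replace the part of the word before it by as many $U$'s as its height. This does not change the law of the edges that close after the cut. Read the new word while moving a corner $(x,y)$, starting at $(0,y(u_1))$:

- at a $U$, move right until a new Poisson point enters the rectangle, and open an edge labeled by that point;
- at a $D$, move down until the highest point leaves the rectangle, and close its edge.

Given the past moves and closures, the ordinates of the points in the rectangle are independent and uniform. So each $D$ closes a uniformly chosen open edge, as required. Edges open in order of increasing abscissa and close in order of decreasing ordinate. Hence the crossings at a cut are the decreasing chains in the current rectangle, and the nestings are the increasing chains.

It remains to locate the corner. A $U$ adds an independent standard exponential variable to the area $xy$. A $D$ at height $h$ multiplies $y$ by an independent $\mathrm{Beta}(h,1)$ variable.

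Let $G$ be one more standard exponential variable. Since $\mathrm{Gamma}(h+1)\cdot\mathrm{Beta}(h,1)$ has law $\mathrm{Gamma}(h)$, induction shows that $xy+Gy/y(u_1)$ has law $\mathrm{Gamma}(h+1)$ at a cut of height $h$. By a union bound, with probability tending to $1$,
$$
xy=\bar h(u)\big(1+O(\theta^{-0.45})\big)
$$
at every cut of time $u$ in the window.

Next, $\log(y(u_1)/y)=\sum G_i/h_i$. The sum is over the $D$'s read so far, the $h_i$ are their heights, and the $G_i$ are independent standard exponentials. On the window, $1/\bar h$ has maximum and total variation $O(1/\theta)$. Regularity and summation by parts give
$$
\sum\frac1{h_i}=\int_{u_1}^u\frac{M(1-e^{-v})}{\bar h(v)}\,dv+O\big((1+r)\theta^{-0.45}\big).
$$
The integral equals $\log(y(u_1)/y(u))$. The martingale $\sum(G_i-1)/h_i$ has variance $O((1+r)/\theta)$, so Kolmogorov's inequality absorbs it into the same error.

Thus, at all times $u$ in the window, the corner has the radius of $(x(u),y(u))$ up to a factor $1+o(\eta)$, and its angle up to $o(\delta)$. The same is true during each move. Every rectangle visited therefore lies in a rectangle of $\rho_+$. The corner also passes through every angle in $[-S+\delta,S-\delta]$, with radius greater than $\rho_-$ there. ∎

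## 3. Crossings and oscillating tableaux

Let $\lambda(s)$ be the Robinson–Schensted shape of the Poisson points in the rectangle at angle $s$ of a profile $\rho$. The successive shapes form an oscillating tableau. The largest number of rows that occurs is $\operatorname{cr}(\rho)$, and the largest number of columns is $\operatorname{ne}(\rho)$.

Borodin and Olshanski [7] showed that $\lambda(s)$ is a Markov process. Its law at angle $s$ is $\psi_{\rho(s)}^2$, where
$$
\psi_\rho(\lambda)=e^{-\rho^2/2}\rho^{|\lambda|}\frac{f^\lambda}{|\lambda|!}.
$$
It adds a box, going from $\lambda$ to $\Lambda$, and removes a box, going from $\lambda$ to $\mu$, at the rates
$$
\rho(\rho+\rho')\frac{f^\Lambda}{|\Lambda|f^\lambda}
\qquad\text{and}\qquad
\Big(1-\frac{\rho'}\rho\Big)\frac{|\lambda|f^\mu}{f^\lambda}. \tag{3.1}
$$
These formulas are invariant under transposition, so $\operatorname{cr}(\rho)$ and $\operatorname{ne}(\rho)$ have the same law.

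Take the shapes with at most $k$ rows as an orthonormal basis. Let $U$ and $D$ be the operators that add and remove a box in all possible ways within this basis. They are adjoint to each other and have norm at most $k$. Put
$$
H_\rho=\rho^2+|\lambda|-\rho(U+D),
$$
and let $E_k(\rho)$ be its smallest eigenvalue.

For a constant profile the process is reversible, and $-H_\rho$ is conjugate to the generator of the process killed on exceeding $k$ rows. If $g$ vanishes on shapes with more than $k$ rows, then
$$
\langle g\psi_\rho,H_\rho\, g\psi_\rho\rangle=\rho\sum_{\lambda\nearrow\Lambda}\psi_\rho(\lambda)\psi_\rho(\Lambda)\big(g(\Lambda)-g(\lambda)\big)^2, \tag{3.2}
$$
where the sum is over all covering pairs in Young's lattice. In particular, $E_k(\rho)$ is nonnegative and weakly decreasing in $k$.

We bound the probability of staying within $k$ rows from above by an eigenvalue and from below by a test function. This is the usual approach to rare events in reversible chains [1]. The first bound holds for every profile.

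**Lemma 3.1.** $\displaystyle \mathbb P(\operatorname{cr}(\rho)\le k)\le\exp\Big(-\int E_k(\rho(s))\,ds\Big).$

*Proof.* Let $q_s(\lambda)$ be the probability that $\lambda(s)=\lambda$ and that no shape so far has had more than $k$ rows. Put $v_s=q_s/\psi_{\rho(s)}$. The forward equation for (3.1) becomes
$$
v_s'=-H_{\rho(s)}v_s+\rho'(s)(U-D)v_s.
$$
Since $0\le v_s\le\psi_{\rho(s)}$, we may differentiate $\|v_s\|^2$ term by term. The operator $U-D$ is antisymmetric, so
$$
(\|v_s\|^2)'\le-2E_k(\rho(s))\|v_s\|^2.
$$
The initial norm is at most $1$, and the desired probability is the final value of $\langle v_s,\psi_{\rho(s)}\rangle\le\|v_s\|$. ∎

To compute $E_k$, identify $\lambda$ with the set $\{\lambda_i+k-i:1\le i\le k\}$. Then $H_\rho-\rho^2+\binom k2$ is the operator induced on the $k$th exterior power by
$$
(Jv)(i)=i\,v(i)-\rho\big(v(i+1)+v(i-1)\big),\qquad i\ge0,\quad v(-1)=0.
$$
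If $\epsilon_0<\epsilon_1<\cdots$ are the eigenvalues of $J$, then
$$
E_k(\rho)=\rho^2+\sum_{i<k}(\epsilon_i-i). \tag{3.3}
$$

We need two facts about Bessel functions. First, if $\mu=2\rho+\xi\rho^{1/3}$ with $\rho,\xi\to\infty$ and $\xi=O(\log\rho)$, the uniform Airy expansions [12, §10.20] give
$$
J_\mu(2\rho)\sim\frac{e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\rho^{1/3}\xi^{1/4}},\qquad
Y_\mu(2\rho)\sim-\frac{e^{\frac23\xi^{3/2}}}{\sqrt\pi\,\rho^{1/3}\xi^{1/4}}. \tag{3.4}
$$
Second, under $\psi_\rho^2$ the set $\{\lambda_i-i\}$ contains $j-1$ with probability
$$
p_j=\sum_{i\ge j}J_i(2\rho)^2,
$$
by [6]. After transposing, we see that the probability of having exactly $j$ rows is at most $p_j$.

**Lemma 3.2.** *Let $k=2\rho+\xi\rho^{1/3}$ be an integer, with $\rho,\xi\to\infty$ and $\xi=O(\log\rho)$. Put $R=\rho^{1/3}e^{-\frac43\xi^{3/2}}/(4\pi\sqrt\xi)$.*

*(a) We have $E_k(\rho)\ge(1-o(1))R$.*

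*(b) For the constant profile $\rho$ on an interval of length $\tau\asymp\rho^{-1/3}$,*
$$
\mathbb P(\operatorname{cr}(\rho)\le k)\ge\exp\big(-(1+o(1))\tau R\big).
$$

*Proof.* Put $\kappa=2\sqrt\xi\,\rho^{-1/3}$ and $L=\log\xi$. Then $\kappa\to0$. Increasing $\mu$ from $k$ by $j=O(L/\kappa)$ multiplies $e^{-\frac43\xi^{3/2}}$ by $(1+o(1))e^{-\kappa j}$.

(a) By (3.3), $i-\epsilon_i=E_i-E_{i+1}\ge0$. Since every $E_i$ is nonnegative,
$$
E_k\ge\sum_{k\le i\le k+L/\kappa}(i-\epsilon_i).
$$
Up to a scalar, the square-summable solution of the recurrence $Jv=\epsilon v$ is $v(i)=J_{i-\epsilon}(2\rho)$. Hence $J_{-\mu}(2\rho)=0$ for $\mu=1+\epsilon_i$.

Now $J_{-\mu}=J_\mu\cos\pi\mu-Y_\mu\sin\pi\mu$. So for $i$ in our range, either $i-\epsilon_i\ge1/2$, or $\mu\in(i+\frac12,i+1]$ and
$$
\tan\pi(i-\epsilon_i)=\frac{J_\mu(2\rho)}{|Y_\mu(2\rho)|}\sim\frac12e^{-\frac43\xi^{3/2}}e^{-\kappa(i-k)}.
$$
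Summing gives $E_k\ge(1-o(1))e^{-\frac43\xi^{3/2}}/(2\pi\kappa)=(1-o(1))R$.

(b) Sum (3.4), using Kapteyn's inequality [12, §10.14] to discard the orders beyond its range. This gives
$$
p_j\sim\frac R{\rho\kappa}\,e^{-\kappa(j-k)}\quad\text{for }j-k=O(L/\kappa),
\qquad \sum_{j\ge k}p_j=O\Big(\frac R{\rho\kappa^2}\Big).
$$
Define
$$
\varphi(j)=\min\Big\{1,\ \frac{(e^{\kappa(j-k)}-e^{-L})_+}{1-e^{-L}}\Big\},
$$
and let $g(\lambda)=1-\varphi(j)$ when $\lambda$ has $j$ rows.

Only steps that start a new row contribute to (3.2), and each shape has one such step. By Cauchy–Schwarz, (3.2) is at most
$$
\rho\sum_j\sqrt{p_jp_{j+1}}\,\big(\varphi(j+1)-\varphi(j)\big)^2\le(1+o(1))R.
$$
Also
$$
1-\|g\psi_\rho\|^2\le2\sum_jp_j\varphi(j)=O\Big(\frac{LR}{\rho\kappa^2}\Big)=O\Big(\frac L\xi\,\tau R\Big)=o(\tau R),
$$
and $\tau R\to0$.

The killed semigroup has nonnegative entries and $0\le g\le1$. So the survival probability is at least $\langle g\psi_\rho,e^{-\tau H_\rho}g\psi_\rho\rangle$. By the spectral theorem and Jensen's inequality, this is at least
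$$
\|g\psi_\rho\|^2\exp\Big(-\frac{(1+o(1))\tau R}{\|g\psi_\rho\|^2}\Big),
$$
which proves (b). ∎

**Proposition 3.3.** *Let $\rho$ be $\rho_+$ or $\rho_-$, let $k=2\ell+O(\ell^{1/3}\log\ell)$ be an integer, and put $\xi(s)=(k-2\rho(s))/\ell^{1/3}$. If $\xi(0)\to\infty$, then*
$$
\mathbb P(\operatorname{cr}(\rho)\le k)=\exp\Big(-(1+o(1))\int R(\xi(s))\,ds\Big)+o(1).
$$

*Proof.* Where $\xi(s)\le\log\ell$ we have $\rho(s)=\ell+O(\ell^{1/3}\log\ell)$, so the rate in Lemma 3.2 is asymptotic to $R(\xi(s))$. The remaining angles contribute $o(1)$ to the integral. Lemmas 3.1 and 3.2(a) now give the upper bound.

For the lower bound, cut the range of angles at the multiples of $\tau=\ell^{-1/3}$. On each piece, replace $\rho$ by its maximum there. If the resulting value of $\xi$ exceeds $\log\ell$, increase the radius until $\xi=\log\ell$. There are $\ell^{O(1)}$ pieces of this last kind, and by Lemma 3.2(b) each contains a chain longer than $k$ with negligible probability.

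On each other piece, having no chain longer than $k$ is a decreasing event. The Harris inequality lets us multiply the bounds from Lemma 3.2(b). Since $R(\xi(s))$ decreases with $|s|$, the resulting Riemann sum exceeds the integral by at most $2\tau R(\xi(0))=o(1)$. ∎

## 4. Proofs of the limit laws

### 4.1. A prescribed number of blocks

We shall show that $\operatorname{cr}(\rho_+)$ and $\operatorname{cr}(\rho_-)$ both have the marginal limit stated in Theorem 1.2. The same then holds for $\operatorname{ne}$. At a continuity point of the limit, the error in Lemma 2.1 tends to zero, so the joint limit is a product. Lemma 2.2 and Proposition 2.3 transfer it to $\pi$.

This argument also shows that the theorem holds *conditionally on any sequence of regular words*. We use that form in Section 4.2.

*Proof of Theorem 1.2(b).* The left side of (1.2) decreases from $\infty$ to $0$ as $\xi$ increases, so the solution is unique. We have
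$$
W(b)\sim2\log(1/b)\quad(b\to0),\qquad W(b)\sim\sqrt{2\pi/b}\quad(b\to\infty).
$$
Since $r\to\infty$ and $r\le\ell^{O(1)}$, it follows that $\xi\to\infty$ and $\xi=O((\log\ell)^{2/3})$.

Fix $z$, and let $k=\lfloor2\ell+\ell^{1/3}(\xi+z/(2\sqrt\xi))\rfloor$. First define $\xi(s)$ using $\rho_0$. Then $R(\xi(0))\sim e^{-z}R(\xi)$. By (2.1),
$$
\frac{R(\xi(s))}{R(\xi(0))}\sim e^{-b(\cosh s-1)}
$$
wherever $b(\cosh s-1)$ is bounded. Everywhere on $[-S,S]$, (2.1) and the convexity of $\xi^{3/2}$ bound this ratio by $e^{-c_0b(\cosh s-1)}$, with an absolute constant $c_0>0$. The angles with $b(\cosh s-1)>A$ therefore contribute a fraction of $W(b)$ that tends to zero as $A\to\infty$, uniformly in $b$. Hence
$$
\int R(\xi(s))\,ds\sim e^{-z}R(\xi)W(b)=e^{-z}.
$$

Passing from $\rho_0$ to $\rho_\pm$ does not change this limit. The factor $1\pm\eta$ changes $\xi(s)$ by $O(\ell^{-2/15})$. The shift by $\delta$ changes the integral by $O(\delta R(\xi))=O(\delta/W(b))$. This is $o(1)$, because $W(b)\ge\ell^{-1/3-o(1)}$ always and $W(b)\sim r$ when $r\ge\log^2\ell$. Proposition 3.3 gives the limit $\exp(-e^{-z})$. ∎

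Part (a) uses one more known result. Let $L(\rho,s)$ be the size of the longest increasing chain in the rectangle with radius $\rho$ and angle $s$. As $\ell\to\infty$, the process
$$
(\tau,t)\longmapsto \ell^{-1/3}\big(L(\tau\ell,\,t\ell^{-1/3})-2\tau\ell\big) \tag{4.1}
$$
converges in distribution, uniformly on compact subsets of $(0,\infty)\times\mathbb R$. The limit is continuous, and at $\tau=1$ it is $\mathcal A(t)$. The Airy limit is due to Prähofer and Spohn [17]. The locally uniform statement is the convergence of Poisson last passage percolation to the directed landscape, proved by Dauvergne and Virág [11], written in our coordinates. Theorem 1.1 does not depend on it.

*Proof of Theorem 1.2(a).* Put $s=t\ell^{-1/3}$. By (2.1), uniformly for $|t|\le T$,
$$
2\rho_\pm(s)=2\ell-\ell^{1/3}\big(e^{-r_0/2}t^2+o(1)\big).
$$
By (4.1), the rescaled longest increasing chain over this part of the curve converges to $\sup_{|t|\le T}(\mathcal A(t)-e^{-r_0/2}t^2)$.

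Now fix $z$, and let $k=\lfloor2\ell+z\ell^{1/3}\rfloor$. By (2.1), $\xi(s)\ge z-1+c_1t^2$ for some $c_1>0$. Cut the range $|t|>T$ into unit pieces as in Proposition 3.3. For large $T$, Lemma 3.2(b) and a union bound show that a chain longer than $k$ occurs there with probability
$$
O\Big(\sum_{j\ge T-1}e^{-(z-1+c_1j^2)^{3/2}}\Big)+o(1).
$$
Letting $T\to\infty$ completes the proof. ∎

### 4.2. Weighted partitions and matchings

*Proof of Theorem 1.1 for $c=1$.* We use Stam's urn model [18]. Choose $j$ with probability proportional to $a^jj^n/j!$, and drop $n$ labeled balls independently into $j$ urns. A partition with $m$ blocks then has probability proportional to $\sum_ja^j/(j-m)!=a^me^a$, as required.

The logarithm of the ratio of consecutive probabilities for $j$ is
$$
\log a+n\log(1+1/j)-\log(j+1).
$$
It is $O(w/K)$ at $j=K$ and has slope at most $-1/(j+1)$. So $|j-K|\le K^{0.55}$ except with negligible probability. For such $j$, the $i$th factorial moment of the number of empty urns is at most $(je^{-n/j})^i=O(1)^i$. Hence $|m-K|\le K^{0.6}$ except with negligible probability.

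Given $m$, the partition is uniform. For $m$ in this range,
$$
r=w-\log a+o(1),\qquad \ell=\sqrt K+O(K^{0.1}),\qquad b=K^{-1/6+o(1)}.
$$
Thus $W(b)\sim w/3$. Equation (1.2) first gives $\xi\sim w^{2/3}/4$, and then
$$
\frac43\xi^{3/2}=\frac w6+\frac23\log w-\log6\pi+o(1).
$$
It follows that $2\ell+\ell^{1/3}\xi=\alpha_n+o(\sigma_n)$ and $\ell^{1/3}/(2\sqrt\xi)\sim\sigma_n$. Apply Theorem 1.2(b). ∎

*Proof of Corollary 1.3 for $c=1$.* Fix $N$ and let $n\to\infty$. With probability tending to $1$, a uniform partition of $[n]$ into $n-N$ blocks consists of singletons and $N$ disjoint edges, and these edges form a uniform matching. Moreover $r\to0$ and $\ell^2\to N/2$.

For each $N$, choose $n$ so large that the exceptional probability, $r$ and $|\ell^2-N/2|$ are all at most $e^{-N}$. Then the word of a uniform matching is regular except with negligible probability. Apply Theorem 1.2(a) with $r_0=0$. ∎

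*Proof of Theorem 1.1 and Corollary 1.3 for general $c$.* Let $n$ be the number of vertices, and let $\mathbb P$ and $\mathbb E$ refer to $c=1$. An edge is nonnested exactly when it is the oldest open edge at the moment it closes. So the weight $c$ has two effects:

- it tilts the law of the word by $T_c=\prod_i\big(1+(c-1)/h_i\big)$, where the $h_i$ are the heights of the $D$'s;
- given the word, a $D$ at height $h$ closes the oldest edge with probability $c/(c+h-1)$, and each other edge with probability $1/(c+h-1)$.

We first control the tilt. For a fixed integer $j$, add $j$ left ends at the beginning and $j$ right ends at the end. This raises every $h_i$ by $j$. Adding $2j$ vertices multiplies the total weight by at most $n^{O(1)}$, so $\mathbb ET_{j+1}\le n^{O(1)}$. Since $T_c^2\le T_{j+1}$ for $j\ge c^2$, we get $\mathbb ET_c^2\le n^{O(1)}$.

Put $\Sigma=\sum1/h_i$. The inequality of arithmetic and geometric means gives $T_c\ge c^\Sigma$. Taking $c=2$ shows that $\mathbb E\Sigma=O(\log n)$ and that $\mathbb P(\Sigma>\log^2n)$ is negligible. Jensen's inequality then gives $\mathbb ET_c\ge n^{-O(1)}$ for every fixed $c>0$.

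By Cauchy–Schwarz, events of negligible probability remain negligible after the tilt. We may therefore condition on a regular word with $\Sigma\le\log^2n$ and, for partitions, with $|m-K|\le K^{0.6}$.

Given this word, we build the weighted and the uniform matching together, maintaining a bijection between their open edges. Edges opened at the same letter are paired. At a $D$ of height $h$ the two laws of choice differ by at most $|c-1|/h$ in total variation. So, except with that probability, we can close paired edges. When this fails, pair the two edges that have lost their partners.

Each failure spoils at most two edges of each matching, and the expected number of failures is $O(\log^2n)$. Thus $\operatorname{cr}$ and $\operatorname{ne}$ change by $O(\log^2n)$ in probability, which is much less than the scale of their fluctuations. ∎

## 5. Counting partitions with no large crossing

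Let $C(n,k)$ be the number of partitions of $[n]$ with $\operatorname{cr}\le k$, and let $B_n$ be the Bell number. In this section $a=1$, so $K=e^w$ and $n=Kw$. Dobinski's formula gives $\log B_n=n(w-1)+o(n)$.

Theorem 1.1 says that $C(n,k)/B_n$ rises from $0$ to $1$ near $k=2\sqrt K$. Below that threshold the ratio is exponentially small, and we can find the rate. For $0<q<\pi$ put
$$
g(q)=\frac{q-\sin q\cos q}\pi,\qquad d(q)=\frac{2(\sin q-q\cos q)}\pi.
$$

**Theorem 5.1.** *Suppose that $k/\sqrt K\to\beta\in(0,2)$. There is a unique $q\in(0,\pi)$ with $\beta^2=d(q)^2/g(q)$, and*
$$
\lim_{n\to\infty}\Big(\frac{C(n,k)}{B_n}\Big)^{1/n}=g(q)\exp\Big(\frac{\beta^2}2+\frac{d(q)\cos q}{g(q)}\Big).
$$

As $\beta\to2$, the logarithm of this limit is asymptotic to $-\frac4{15\pi}(2-\beta)^{5/2}$.

The vacillating tableaux of [9] give
$$
C(n,k)=\big\langle\emptyset,\big((1+U)(1+D)\big)^n\emptyset\big\rangle, \tag{5.1}
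$$
with $U$ and $D$ as in Section 3. Let $\nu_j\le k$ be the norm of $U$ on shapes of size $j$. Two lemmas relate these norms to $E_k$.

**Lemma 5.2.** *Let $\rho=t\sqrt K$ with $t>\beta/2$, and define $q$ by $d(q)=\beta/t$. Then*
$$
\frac{\rho^2-E_k(\rho)}K\longrightarrow F(t):=\frac{\beta^2}2+\frac{t^2}\pi\big(q+\sin q\cos q-2q\cos^2q\big).
$$
*The limit is unchanged if shapes are also restricted to at most $\lceil5\rho\rceil$ columns. The function $F$ is convex, and $F'(t)=2t\,g(q)$.*

*Proof.* Cut the matrix $J$ into blocks of length about $\sqrt\rho$ and make the diagonal constant in each block. On indices of size $O(\rho)$, this is the sum of a perturbation of rank $o(\rho)$ and one of norm $o(\rho)$. Larger indices do not affect the lowest eigenvalues at this scale. Each block can be diagonalized explicitly.

It follows that, to leading order, the eigenvalues of $J$ are distributed as $x-2\rho\cos p$ under the measure $dx\,dp/2\pi$ on $x\ge0$, $|p|\le\pi$. The lowest $k$ fill the region
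$$
0\le x\le2\rho(\cos p-\cos q),
$$
whose measure is $\rho\,d(q)$. Their sum is
$$
\frac{\rho^2}\pi\big(2q\cos^2q-q-\sin q\cos q\big)+o(K).
$$
Now use (3.3). The column restriction truncates $J$ beyond the index $5\rho$, which lies outside this region.

Finally, $\rho^2-E_k(\rho)$ is a supremum of affine functions of $\rho$, so $F$ is convex. Direct differentiation gives $F'$. ∎

**Lemma 5.3.** *The sequence $\nu_j$ is weakly increasing. For $\rho\ge1$,*
$$
2\rho\,\nu_j\le j+\rho^2-E_k(\rho)+O(\rho+k).
$$

*Proof.* The operator $DU-UD$ is the projection onto shapes with fewer than $k$ rows. Hence $\|Dv\|\le\|Uv\|$, which gives $\nu_{j-1}\le\nu_j$. It also gives
$$
\|Uv\|^2=\langle DUv,v\rangle\le\|U^2v\|\,\|v\|.
$$
Choose a unit vector $v$ on shapes of size $j$ with $\|Uv\|=\nu_j$, and put $v_i=U^iv/\|U^iv\|$. The last inequality shows that $\langle v_{i+1},Uv_i\rangle\ge\nu_j$ for all $i$. Use $\sum_{0\le i<\rho}v_i$ as a test vector for $H_\rho$. ∎

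*Proof of Theorem 5.1.* The function $F'(t)-2/t$ is strictly increasing. It is negative near $\beta/2$ and positive for large $t$, so it has a unique zero $t$. The equations $t^2g(q)=1$ and $d(q)=\beta/t$ identify the corresponding $q$ with the one in the theorem.

Put $\rho=t\sqrt K$ and $I=1+2\log t-F(t)$. The stated limit equals $e^{-I}$, so we must prove
$$
\log C(n,k)=n(w-1-I)+o(n).
$$

*Upper bound.* Expand (5.1) into sequences of factors $1$, $U$, $D$ and $UD$. If the largest size reached is $j$, then at least $j$ factors are $U$ and at least $j$ are $D$. Bounding each operator by its norm gives
$$
C(n,k)\le\sum_{j\le n/2}\binom nj^2(1+\nu_j)^{2(n-j)}.
$$
Bound the logarithm by its tangent line at $K/\rho$ and use the two lemmas. Uniformly in $j$,
$$
2\log(1+\nu_j)\le w-1-I+j/K+o(1).
$$
For $j\le AK$, with $A$ fixed, the binomial coefficient is $e^{o(n)}$. Since $jw=nj/K$, each such term has logarithm at most $n(w-1-I)+o(n)$.

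For $j>AK$ use $\nu_j\le k$ instead. The logarithm of the term is then at most $nw-An/2+O(n)$, with an implied constant independent of $A$. These terms do not matter when $A$ is large.

*Lower bound.* Restrict to shapes with at most $l=\lceil5\rho\rceil$ columns, and let $\tilde\nu_j\le\nu_j$ be the restricted norms. As a quadratic form, $U+D$ is bounded by the diagonal operator that equals $\tilde\nu_{j-1}+\tilde\nu_j$ on shapes of size $j$. By Lemma 5.2, some $j=O(K)$ therefore satisfies
$$
2\rho\,\tilde\nu_j-j\ge KF(t)-o(K).
$$
Pass to a subsequence on which $j/K\to\Lambda$ and $\tilde\nu_j/\sqrt K\to\alpha$. Then $2t\alpha-\Lambda\ge F(t)$, while Lemma 5.3 gives $2t'\alpha-\Lambda\le F(t')$ for all $t'>\beta/2$. So this line is tangent to $F$ at $t$, and
$$
\alpha=1/t,\qquad \Lambda=2-F(t).
$$

On restricted shapes of size $j+1$, the operator $UD$ has a nonnegative unit eigenvector with eigenvalue $\tilde\nu_j^2$. Its inner product with $U^{j+1}\emptyset=\sum f^\lambda\lambda$ is at least the smallest $f^\lambda$ among these shapes. By the hook length formula, that is at least
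$$
\frac{(j+1)!}{(k+l)^{j+1}}\ge\exp\big(jw/2-O(K)\big).
$$
Keep only the term $D^{j+1}(UD)^{n-2j-2}U^{j+1}$ of (5.1). It gives
$$
\begin{aligned}
\log C(n,k)&\ge(n-2j)(w-2\log t)+jw+o(n)\\
&=n(w-2\log t-\Lambda)+o(n)\\
&=n(w-1-I)+o(n). \qquad ∎
\end{aligned}
$$

## 6. Unanswered questions and future directions

Theorem 1.2 does not cover partitions with $n^{o(1)}$ blocks. When there are very few blocks, the largest crossing should concentrate on one or two values, and the comparison in Proposition 2.3 is too coarse to identify them. Theorem 5.1 likewise leaves open the subexponential factors in $C(n,k)$.

The almost sure growth of the maximum of the Airy process over long intervals was determined by Basu and Bhattacharjee [4], and it agrees with the term $\sigma_nw/4$ in Theorem 1.1. Our proof gives the finer constants but no useful rate of convergence. For Poissonized matchings, Baik and Jenkins found the first correction to independence. It would be interesting to know the corresponding correction for set partitions.

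Finally, we have kept the association parameter $c$ fixed. If $c$ grows quickly, most closures take the oldest open edge, so nestings become rare and crossings become long. There must be a transition away from the laws of Section 1. For matchings, Drake's bijections identify $c-1$ with a weight on the vertices of a rooted map, which may help to locate it.
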